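\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Moishezon manifolds without null-homologous curves]
{Non-projective Moishezon manifolds without null-homologous curves}
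\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every complex variety of dimension at least three is birational
to a smooth complete variety which is not projective, but on which no non-zero
effective $1$-cycle is homologous to zero. Hence the classical obstruction to
the projectivity of a Moishezon manifold is not the only one, and the limits of
curves in the criteria of Peternell and Villalobos-Paz cannot be replaced by
curves. We also construct examples whose points are not separated by
meromorphic functions. This answers a question of Boudreaux--Shafikov in the
negative.
\end{abstract}

\maketitle

\section{Introduction}

We begin by recalling how one usually sees that a Moishezon manifold is not
projective. We work over $\CC$ throughout, and we identify compact Moishezon
manifolds with smooth proper algebraic spaces~\cite{artin}. A \emph{variety} is
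an integral separated scheme of finite type. Curves are reduced and irreducible
unless we say otherwise.

Let $X$ be a proper algebraic space. By a \emph{null cycle} on $X$ we mean a
non-zero effective $1$-cycle on which every line bundle has degree zero. A
non-zero effective cycle whose class in $H_2(X,\ZZ)$ is torsion is an example.
An ample line bundle has positive degree on all curves, so a space with a null
cycle is not projective. This is the argument for Hironaka's
threefolds~\cite{hironaka}, \cite[Appendix~B, \S3]{hartshorne}, and it raises
the following problem.

\begin{question*}
Does every non-projective Moishezon manifold contain a non-zero effective
$1$-cycle which is homologous to zero, or at least a null cycle?
\end{question*}

Peternell~\cite{peternell} studied this problem for threefolds and obtained a
projectivity criterion in which limits of curves are allowed.
Villalobos-Paz~\cite{villalobos-paz} proved in all dimensions that a
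non-projective Moishezon manifold $X$ contains a rational curve $C$ such that
$-[C]$ lies in the \emph{closure} $\overline{\NE}(X)$ of the cone of curves.
If the closure could be omitted, then $X$ would contain a null cycle.

\subsection*{Main results}
Our first theorem answers the question in the negative. Smooth Moishezon
surfaces are projective, so the bound on the dimension is optimal.

\begin{theoremalpha}[Absence of null cycles]\label{TM:main}
Let $M$ be a variety of dimension $n\geq 3$. Then there is a smooth complete
variety $X$, birational to $M$, with the following properties:
\begin{enumerate}
\item $X$ is not projective;
\item for every finite set of curves on $X$, some line bundle on $X$ has
positive degree on each of them.
\end{enumerate}
In particular, $X$ has no null cycle, and no non-zero effective $1$-cycle on
$X$ has torsion class in $H_2(X,\ZZ)$.
\end{theoremalpha}

The basic example is a rational threefold. It is obtained from $\PP^3$ by a
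modification along three rational curves.

\subsection*{Application to meromorphic functions}
Meromorphic functions are said to \emph{separate the points} of a complex
manifold if, for any two distinct points, some global meromorphic function is
holomorphic at both and takes different values there. This is one of the
conditions in the definition of the $\mathcal{M}$-manifolds of
Boudreaux--Shafikov. They observe that it fails on a compact manifold which
contains an irreducible curve with torsion homology
class~\cite[Proposition~4]{boudreaux-shafikov}. They ask whether, conversely,
every compact Moishezon manifold which is not an $\mathcal{M}$-manifold
contains such a curve.

For irreducible curves, a small variant of Hironaka's construction gives
counterexamples in all dimensions $n\geq 3$ (Example~\ref{E:irreducible}).
These still contain a reducible null cycle. Our second theorem shows that
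allowing arbitrary cycles does not repair the converse.

\begin{theoremalpha}[Failure of separation]\label{TM:separation}
For every $n\geq 9$, there is a compact Moishezon manifold $Z$ of dimension $n$
without null cycles, together with a point $z\in Z$ and a smooth rational curve
$C\ni z$, such that every meromorphic function on $Z$ which is holomorphic at
$z$ is constant on $C$. In particular, $Z$ is neither a scheme nor an
$\mathcal{M}$-manifold.
\end{theoremalpha}

We do not know the least dimension in which Theorem~\ref{TM:separation} holds.

\subsection*{The method}
We use Hironaka's idea of gluing modifications which are projective only
locally on the base. Each contracted curve imposes a strict linear inequality
on the coefficients of a relatively ample divisor. A null cycle arises when
finitely many of these inequalities contradict each other. We arrange for the
whole system to be inconsistent while every finite subsystem is consistent.

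Let $w_0,w_1,w_2$ be the coefficients attached to the three curves in $\PP^3$.
Two toric modifications, of the kind which occurs in Francia's
flip~\cite{francia}, force $w_1<2w_0$ and $w_2<2w_1$. A third modification
contracts the plane blown up in sixteen very general points. It introduces a
coefficient $s$ and forces $s<w_2$. The curves on this surface together force
$s\geq 4w_0$, which is a contradiction. But by a theorem of
Nagata~\cite{nagata}, any finite number of them allow $s$ to be slightly
smaller than $4w_0$.

\subsection*{Outline}
Section~\ref{S:preliminaries} collects what we need about curves. In
Section~\ref{S:local} we describe the two kinds of local modifications, and in
Section~\ref{S:threefold} we glue them to obtain the basic threefold.
Theorem~\ref{TM:main} is proved in Section~\ref{S:birational} and
Theorem~\ref{TM:separation} in Section~\ref{S:meromorphic}.


\section{Preliminaries on curves}\label{S:preliminaries}

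\subsection{Curvewise projective spaces}
We give a name to the second property in Theorem~\ref{TM:main}.

\begin{definition}
A proper algebraic space $X$ is \emph{curvewise projective} if, for every
finite set of curves on $X$, there is a line bundle on $X$ with positive degree
on each of them.
\end{definition}

Such a space has no null cycle. Indeed, given a non-zero effective cycle, we
can apply the definition to its components.

\begin{lemma}\label{L:permanence}
Let $X$ be a curvewise projective proper algebraic space.
\begin{enumerate}
\item\label{I:relative} If $f\colon Y\to X$ is proper and there is an $f$-ample
line bundle on $Y$, then $Y$ is curvewise projective.
\item\label{I:symmetric} If $X$ is smooth and connected, then the symmetric
product $X^r/\mathfrak{S}_r$ is curvewise projective for all $r\geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{I:relative}, fix finitely many curves on $Y$. Let $L$ be a line
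bundle on $X$ with positive degree on those of their images which are curves,
and let $N$ be $f$-ample. Then $N\otimes f^*L^{\otimes k}$ has positive degree
on all the given curves for $k\gg 0$.

For \eqref{I:symmetric}, the quotient is a normal proper algebraic space and
the quotient map $\rho$ is finite. Fix finitely many curves on the quotient and
choose a curve on $X^r$ above each of them. Let $L$ have positive degree on
all projections of the chosen curves to $X$ which are not points. Then
$L^{\boxtimes r}$ has positive degree on the chosen curves. Its norm along
$\rho$ pulls back to $(L^{\boxtimes r})^{\otimes r!}$, and therefore has
positive degree on the given curves.
\end{proof}

\subsection{Nagata's surface}
We use the following case of the result which underlies Nagata's solution of
Hilbert's fourteenth problem.

\begin{theorem}[Nagata~\cite{nagata}]\label{T:nagata}
If a plane curve of degree $d>0$, possibly reducible or non-reduced, has
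multiplicity at least $m$ at each of sixteen very general points, then $d>4m$.
\end{theorem}

Let $S$ be the blow-up of $\PP^2$ in sixteen very general points. Write $h$ for
the pull-back of the class of a line and $e_1,\dots,e_{16}$ for the exceptional
curves, and put
\[
\nu=4h-e_1-\dots-e_{16}.
\]
The following consequence is well known.

\begin{corollary}\label{C:strictly-nef}
We have $\nu\cdot C\geq 1$ for every curve $C\subset S$.
\end{corollary}

\begin{proof}
This is clear for $C=e_j$. Any other curve has class $dh-\sum m_je_j$ with
$d>0$ and $m_j\geq 0$. Since the points are very general, the dimension of such
a linear system does not change when the $m_j$ are permuted. Adding members of
the sixteen cyclic shifts gives a plane curve of degree $16d$ with multiplicity
at least $\sum m_j$ at every point. Theorem~\ref{T:nagata} gives
$16d>4\sum m_j$, that is, $\nu\cdot C=4d-\sum m_j>0$.
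\end{proof}

In particular, $\nu$ is nef, so it is a limit of classes of effective
$\QQ$-divisors. No positive multiple of $\nu$ is effective, since $\nu^2=0$.

\subsection{Space curves with prescribed branches}

\begin{lemma}\label{L:interpolation}
Let $t_1,\dots,t_r\in\Aff^1$ be distinct points, where $r\geq 1$. For each $j$,
let $\gamma_j$ be a $2$-jet at $t_j$ of a map to $\Aff^3$ with non-zero first
derivative. Let $W\subset\PP^3$ be a closed subset of dimension at most one
containing the points $\gamma_j(t_j)$. Then there is an unramified morphism
$\varphi\colon\PP^1\to\PP^3$ with these jets, such that
$\varphi^{-1}(W)=\{t_1,\dots,t_r\}$ and $\varphi$ is injective outside this
set.
\end{lemma}

\begin{proof}
Fix $d\geq 3r+1$. Consider the affine space of quadruples of sections of
$\sO_{\PP^1}(d)$ whose $2$-jet at $t_j$ is $(1,\gamma_j)$ for all $j$. For every
subscheme of length two of $P=\PP^1\smallsetminus\{t_1,\dots,t_r\}$, evaluation
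is a surjective affine linear map from this space to $\CC^8$.

It follows that the value at a given $t\in P$ lies in the affine cone over $W$
only on a subset of codimension at least two. The values at two given distinct
points of $P$ are linearly dependent only in codimension three. The same holds
for the value and the derivative at a given point of $P$. We now let the points
vary. By counting dimensions, a general quadruple satisfies none of these
conditions anywhere on $P$, and it defines the required morphism.
\end{proof}

The image of $\varphi$ is a curve which is smooth outside $W$. Its branches at
the points of $W$ are smooth and correspond to the jets $\gamma_j$.


\section{Two local modifications}\label{S:local}

\subsection{Triple points}
Let $U$ be a smooth threefold and let $\Gamma\subset U$ be a reduced, possibly
reducible, curve. By a \emph{triple point} of $\Gamma$ we mean a point at which
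$\Gamma$ has exactly three branches, all smooth, with linearly independent
tangents. Let $I$ be the ideal sheaf of $\Gamma$. Its symbolic square $I^{(2)}$
consists of the functions which vanish on $\Gamma$ together with their first
derivatives.

\begin{proposition}\label{P:triple}
Assume that all singular points of $\Gamma$ are triple points, and let
$\widetilde U\to U$ be the normalized blow-up of $I\cdot I^{(2)}$. Then
$\widetilde U$ is smooth, and away from the triple points it is the ordinary
blow-up of $\Gamma$.

Over an analytic neighborhood of a triple point, let $B_1,B_2,B_3$ be the prime
divisors dominating the three branches. The reduced fiber over the triple point
is the union of a plane $A\cong\PP^2$ and three smooth rational curves
$T^1,T^2,T^3$, each meeting $A$ in one point. If $\ell\subset A$ is a line,
then
\begin{gather*}
A\cdot\ell=-2,\qquad B_j\cdot\ell=1,\\
A\cdot T^k=1,\qquad B_k\cdot T^k=0,\qquad B_j\cdot T^k=-1\quad (j\neq k).
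\end{gather*}
\end{proposition}

\begin{proof}
At smooth points of $\Gamma$ we have $I\cdot I^{(2)}=I^3$, which gives the
ordinary blow-up. The remaining assertions are local in the analytic topology.
Choose coordinates centered at a triple point and parametrize the branches by
$\beta_1,\beta_2,\beta_3$. The map
$(x,y,z)\mapsto\beta_1(x)+\beta_2(y)+\beta_3(z)$ is a local isomorphism. We may
thus assume that $\Gamma$ is the union of the coordinate axes in $\Aff^3$. Then
\[
I=(xy,yz,zx),\qquad I^{(2)}=(xyz,x^2y^2,y^2z^2,z^2x^2).
\]

The normalized blow-up is toric. Its fan is the coarsest subdivision of the
positive octant on which the orders of both ideals are linear functions of the
weight vector. Let $v_1,v_2,v_3$ be the standard basis and put
\[
b_1=(0,1,1),\quad b_2=(1,0,1),\quad b_3=(1,1,0),\quad a=(1,1,1).
\]
The order of $I$ is linear where a given coordinate is the largest one. The
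order of $I^{(2)}$ is linear where the coordinates satisfy the triangle
inequalities, and also where a given coordinate is at least the sum of the
other two. Hence the maximal cones are
\[
\langle a,b_i,b_j\rangle\quad\text{and}\quad\langle v_k,b_i,b_j\rangle,
\qquad\{i,j,k\}=\{1,2,3\}.
\]
All six are unimodular, so $\widetilde U$ is smooth.

The ray $b_k$ corresponds to $B_k$. The components of the fiber over the origin
correspond to the minimal cones which meet the interior of the octant. These
are the ray $a$, which gives $A\cong\PP^2$, and the walls
$\langle b_i,b_j\rangle$, which give the curves $T^k$. The walls
$\langle a,b_i\rangle$ give lines in $A$. The intersection numbers with $\ell$
and with $T^k$ are the coefficients in the wall relations
\[
b_1+b_2+b_3-2a=0\qquad\text{and}\qquad v_k+a-b_i-b_j=0,
\]
respectively; see \cite[\S5.1]{fulton-toric}.
\end{proof}

\subsection{Sixteen branches}\label{SS:sixteen}
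Let $\Lambda=\{y=z=0\}\subset\Aff^3$ and let $p$ be the origin. Choose sixteen
very general points $(\lambda_j,\mu_j)\in\CC^2$. Let $\Gamma_0$ be a curve with
exactly sixteen branches at $p$, parametrized by
\begin{equation}\label{E:jets}
t\longmapsto(\lambda_jt,\ t,\ \mu_jt^2)+O(t^3),\qquad 1\leq j\leq 16.
\end{equation}
We work over a neighborhood of $p$ in which $\Lambda\cup\Gamma_0$ has no other
singular point, and we make three blow-ups.

First we blow up $\Lambda$. In the chart with coordinates $(x,y,z/y)$, the
fiber over $p$ is the third axis. The branches of $\Gamma_0$ lift to smooth
branches through the origin $p'$ of this chart, with tangent directions
$[\lambda_j:1:\mu_j]$.

Next we blow up $p'$. The strict transform of $\Gamma_0$ becomes smooth. It
meets the exceptional plane transversally in the sixteen very general points
$[\lambda_j:1:\mu_j]$. The strict transform of the first fiber meets the plane
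transversally in $[0:0:1]$, and is disjoint from the strict transform of
$\Gamma_0$.

Finally we blow up the strict transform of $\Gamma_0$. The result is smooth.
Its reduced fiber over $p$ is $R\cup S$, where $R\cong\PP^1$ is the strict
transform of the first fiber and $S$ is Nagata's surface. The surface $S$ is
also the total transform of the exceptional plane.

\begin{proposition}\label{P:sixteen}
Let $G$ be the total transform of the first exceptional divisor and let $E_0$
be the last exceptional divisor. Then
\[
G\cdot R=-1,\qquad S\cdot R=1,\qquad E_0\cdot R=0.
\]
For a $1$-cycle $C$ on $S$ of class $dh-\sum m_je_j$ we have
\[
G\cdot C=0,\qquad S\cdot C=-d,\qquad E_0\cdot C=\sum m_j.
\]
\end{proposition}

\begin{proof}
The curve $R$ maps isomorphically to a fiber of the first blow-up, whereas $S$
maps to the point $p'$. This gives the degrees of $G$. The other two assertions
about $R$ follow from its position described above. The exceptional plane has
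normal bundle $\sO(-1)$, so $\sO(S)|_S$ has class $-h$. By transversality, $E_0$
cuts out $e_1+\dots+e_{16}$ on $S$.
\end{proof}


\section{The basic threefold}\label{S:threefold}

\subsection{Construction}
Let $\Gamma_2\subset\PP^3$ be the closure of the line $\Lambda$ of
Section~\ref{SS:sixteen}, and let $p$ be the origin. Choose points
$q_1,q_2\in\Aff^3$ with $q_1\notin\Gamma_2$ and
$q_2\in\Gamma_2\smallsetminus\{p\}$.

Lemma~\ref{L:interpolation}, with $r=3$ and $W=\Gamma_2\cup\{q_1\}$, gives a
curve $\Gamma_1$ with one branch at $q_1$ and two branches at $q_2$. The same
lemma, with $r=18$ and $W=\Gamma_1\cup\Gamma_2$, gives a curve $\Gamma_0$ with
two branches at $q_1$ and the sixteen branches \eqref{E:jets} at $p$. We choose
the tangents at $q_1$ and $q_2$ to be general. Then
$\Gamma=\Gamma_0\cup\Gamma_1\cup\Gamma_2$ has exactly three singular points:
\begin{itemize}
\item for $i=1,2$, the point $q_i$ is a triple point formed by one branch of
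$\Gamma_i$ and two branches of $\Gamma_{i-1}$;
\item at $p$, the curves $\Gamma_2$ and $\Gamma_0$ are as in
Section~\ref{SS:sixteen}, and $p\notin\Gamma_1$.
\end{itemize}

Over $\PP^3\smallsetminus\{p\}$, we apply Proposition~\ref{P:triple} to
$\Gamma$. Over $\PP^3\smallsetminus\{q_1,q_2\}$, we make the three blow-ups of
Section~\ref{SS:sixteen} and also blow up $\Gamma_1$, which there is smooth and
disjoint from the other two curves. On the overlap, both modifications are the
blow-up of the smooth part of $\Gamma$. They therefore glue to a proper
birational morphism
\[
\pi\colon X\to\PP^3,
\]
where $X$ is a smooth complete rational variety. From now on, $X$ denotes this
threefold.

\subsection{Intersection numbers}
There are six exceptional prime divisors. For $i=0,1,2$ there is exactly one
divisor $E_i$ dominating $\Gamma_i$, because $\Gamma_i$ is irreducible. The
others are the surface $S$ over $p$ and the planes $A_1,A_2$ over $q_1,q_2$.
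Since $X$ is smooth, every line bundle on $X$ has the form
$\pi^*\sO(k)\otimes\sO(D)$, where
\begin{equation}\label{E:divisor}
-D=w_0E_0+w_1E_1+w_2(E_2+S)+sS+\alpha_1A_1+\alpha_2A_2
\end{equation}
with integer coefficients. We will also allow rational coefficients.

Near the fiber over $p$, the divisor $E_2+S$ is the divisor $G$ of
Proposition~\ref{P:sixteen}. Near the fiber over $q_i$, we number the branches
so that $E_i=B_3$ and $E_{i-1}=B_1+B_2$. We write $T_i$ for the curve $T^3$ in
this fiber, $T_i'$ and $T_i''$ for the other two curves, and $\ell_i$ for a
line in $A_i$. Propositions~\ref{P:triple} and~\ref{P:sixteen} give the
following table.
\begin{equation}\label{E:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
\text{cycle} & \text{degree of }D\\ \hline
\text{fiber over a point of }\Gamma_i\smallsetminus\{p,q_1,q_2\} & w_i\\
\ell_i & 2\alpha_i-w_i-2w_{i-1}\\
T_i & 2w_{i-1}-\alpha_i\\
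T_i',\ T_i'' & w_i+w_{i-1}-\alpha_i\\
R & w_2-s\\
dh-\sum m_je_j\text{ on }S & sd-w_0\sum m_j
\end{array}
\end{equation}
Every curve in $A_i$ is numerically a positive multiple of $\ell_i$. Hence the
table accounts for all curves contracted by $\pi$.

\begin{proposition}\label{P:relation}
Regard $\nu$ as a class of $1$-cycles on $X$ through the inclusion
$S\subset X$. Then every line bundle on $X$ has degree zero on
\begin{equation}\label{E:relation}
\nu+4R+4(\ell_2+2T_2)+8(\ell_1+2T_1).
\end{equation}
Consequently, no line bundle on $X$ has positive degree on all curves in
$\pi^{-1}(\{p,q_1,q_2\})$. In particular, $X$ is not projective.
\end{proposition}

\begin{proof}
The class is supported in fibers of $\pi$, so it suffices to consider a divisor
$D$ as in \eqref{E:divisor}. By \eqref{E:table}, we have
$D\cdot(\ell_i+2T_i)=2w_{i-1}-w_i$. The degree of $D$ on \eqref{E:relation} is
therefore
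\[
(4s-16w_0)+4(w_2-s)+4(2w_1-w_2)+8(2w_0-w_1)=0.
\]

Suppose that a line bundle has positive degree on all curves in the three
fibers. Its degree on $\nu$ is non-negative, since $\nu$ is a limit of
effective classes on $S$. Its degree on each of the other terms in
\eqref{E:relation} is positive. This is a contradiction.
\end{proof}

\begin{proposition}\label{P:curvewise}
The threefold $X$ is curvewise projective.
\end{proposition}

\begin{proof}
For a rational number $0<\eps<1/10$, let $D_\eps$ be the $\QQ$-divisor
\eqref{E:divisor} with
\begin{gather*}
w_0=1,\qquad w_1=2-3\eps,\qquad w_2=4-9\eps,\\
\alpha_1=2-\eps,\qquad\alpha_2=4-7\eps,\qquad s=4-10\eps.
\end{gather*}
We read off its degrees from \eqref{E:table}. It has degree $\eps$ on each of
$\ell_1$, $\ell_2$, $T_1$, $T_2$ and $R$. It has degree $1-2\eps$ on $T_1'$ and
$T_1''$, and degree $2-5\eps$ on $T_2'$ and $T_2''$. On the fibers over
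$\Gamma_i\smallsetminus\{p,q_1,q_2\}$ it has degree $w_i$. All these numbers
are positive. For a curve $C\subset S$, Corollary~\ref{C:strictly-nef} gives
\[
D_\eps\cdot C=\nu\cdot C-10\eps\,(h\cdot C)\geq 1-10\eps\,(h\cdot C).
\]

Now let a finite set of curves on $X$ be given. Choose $\eps$ so small that
$10\eps\,(h\cdot C)<1$ for those curves $C$ in the set which lie on $S$. Then
$D_\eps$ has positive degree on all the given curves which are contracted by
$\pi$. After adding a large multiple of the pull-back of a plane in $\PP^3$, it
has positive degree on the others as well. Clearing denominators gives the
required line bundle.
\end{proof}

\begin{remark}
Proposition~\ref{P:relation} shows that $-[R]\in\overline{\NE}(X)$. Thus $R$ is
a rational curve as in the theorem of Villalobos-Paz. By
Proposition~\ref{P:curvewise}, however, there is no curve $C\subset X$ for
which $-[C]$ is a finite non-negative real combination of classes of curves.
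\end{remark}


\section{Arbitrary birational types}\label{S:birational}

The remaining cases of Theorem~\ref{TM:main} are obtained by pulling back the
modification $\pi$ along a general morphism.

\begin{proof}[Proof of Theorem~\ref{TM:main}]
Choose three algebraically independent rational functions on $M$. By resolution
of singularities, there is a smooth projective variety $M'$, birational to $M$,
on which they define a surjective morphism $f\colon M'\to\PP^3$. We compose $f$
with a general element of $\mathrm{PGL}_4$ and put
\[
X_M=M'\times_{\PP^3}X.
\]

Recall Kleiman's transversality theorem~\cite[Theorem~2]{kleiman}. Given
morphisms from two varieties to a homogeneous space, the fiber product of one
with a general translate of the other is empty or has pure expected dimension.
In characteristic zero, it is smooth if both varieties are smooth. Hence $X_M$
is smooth of pure dimension $n$. Applying the theorem to the components of
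$\pi^{-1}(\Gamma)$, we also see that the inverse image of $\Gamma$ in $X_M$ has
dimension at most $n-1$. Its complement is isomorphic to a dense open subset of
$M'$. Thus $X_M$ is a smooth complete variety birational to $M$.

The projection $g\colon X_M\to X$ is a base change of $f$, so it has a
relatively ample line bundle. By Proposition~\ref{P:curvewise} and
Lemma~\ref{L:permanence}\,\eqref{I:relative}, the variety $X_M$ is curvewise
projective.

Suppose that $X_M$ has an ample line bundle $L$. Then
\[
\delta=g_*\bigl(c_1(L)^{n-2}\cap[X_M]\bigr)
\]
is a divisor class on the smooth threefold $X$. By generic smoothness and the
choice of a general translate, $f$ is smooth over a neighborhood of
$\{p,q_1,q_2\}$. Let $C$ be a curve in $\pi^{-1}(\{p,q_1,q_2\})$. Then $g$ is
smooth and surjective over a neighborhood of $C$. Hence $g^*[C]=[g^{-1}(C)]$ is
a non-zero effective cycle of dimension $n-2$. The projection formula gives
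\[
\delta\cdot C=L^{n-2}\cdot g^{-1}(C)>0.
\]
This holds for all such $C$, which contradicts Proposition~\ref{P:relation}.
\end{proof}


\section{Meromorphic functions}\label{S:meromorphic}

The relation \eqref{E:relation} involves three different fibers of $\pi$. To
concentrate it at a single point we pass to a finite quotient, as in the
classical construction of algebraic spaces which are not
schemes~\cite[Introduction]{knutson}.

Let $x_0$ be the point $R\cap S$, and for $i=1,2$ let $x_i$ be the point
$T_i\cap A_i$. We take the line $\ell_i$ to pass through $x_i$.

\begin{lemma}\label{L:symmetric}
Let $\varphi$ be an $\mathfrak{S}_3$-invariant rational function on $X^3$ which
is regular at $x=(x_0,x_1,x_2)$. Then $\varphi$ is regular and constant along
$R\times\{x_1\}\times\{x_2\}$.
\end{lemma}

\begin{proof}
The polar divisor $P$ of $\varphi$ is effective and $\mathfrak{S}_3$-invariant,
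and it does not contain $x$. For $i=0,1,2$, embed $X$ in $X^3$ as the slice
through $x$ in which the coordinate $x_i$ varies. The restriction of $P$ to this
slice is an effective divisor $P_i$ on $X$ with $x_i\notin P_i$. The numerical
class of the restriction of $\sO(P)$ to a slice does not change when the two
fixed coordinates move. By symmetry, the divisors $P_0$, $P_1$ and $P_2$ are
therefore numerically equivalent. Let $\delta$ be their common class.

The divisor $P_0$ contains neither $R$ nor $S$. Hence $\delta\cdot R\geq 0$,
and $\delta\cdot\nu\geq 0$ because $\nu$ is nef on $S$. For $i=1,2$, the divisor
$P_i$ contains neither $\ell_i$ nor $T_i$, so $\delta$ has non-negative degree
on these curves. Proposition~\ref{P:relation} now forces $\delta\cdot R=0$.
Thus $P$ is disjoint from the complete curve $R\times\{x_1\}\times\{x_2\}$, and
the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TM:separation}]
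Let $Z\to X^3/\mathfrak{S}_3$ be a resolution by a sequence of blow-ups which is
an isomorphism over the smooth locus. Such a resolution exists for algebraic
spaces because resolution of singularities is functorial for \'etale
morphisms~\cite[Theorem~3.36]{kollar}. Then $Z$ is a compact Moishezon manifold
of dimension nine. It is curvewise projective by Proposition~\ref{P:curvewise}
and Lemma~\ref{L:permanence}.

The curve $R$ and the points $x_1$ and $x_2$ lie in three different fibers of
$\pi$. Hence $R\times\{x_1\}\times\{x_2\}$ lies in the locus where
$\mathfrak{S}_3$ acts freely, and it maps isomorphically to a curve
$C\subset Z$. Let $z\in C$ be the image of $(x_0,x_1,x_2)$. A meromorphic
function on $Z$ is the same as an invariant rational function on $X^3$. If it is
holomorphic at $z$, then it is regular at $(x_0,x_1,x_2)$, and
Lemma~\ref{L:symmetric} shows that it is constant on $C$. It follows that $z$
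has no affine open neighborhood, and that meromorphic functions do not separate
$z$ from the other points of $C$.

For $n>9$, take $Z\times\PP^{n-9}$, which is again curvewise projective. A
meromorphic function which is holomorphic at $(z,y)$ restricts to a meromorphic
function on $Z\times\{y\}$. It is therefore constant on $C\times\{y\}$.
\end{proof}

We close with the example which settles the question of Boudreaux--Shafikov in
the remaining dimensions. It is Hironaka's
construction~\cite[Appendix~B, Example~3.4.2]{hartshorne} with a triple point
in place of a node.

\begin{example}\label{E:irreducible}
By Lemma~\ref{L:interpolation}, there is a curve $\Delta\subset\PP^3$ whose only
singularity is a triple point $q$. Away from $q$, blow up $\Delta$. Over a small
ball around $q$, first blow up one branch and then the strict transforms of the
other two. These modifications glue to a compact Moishezon threefold $Y$ with an
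irreducible exceptional divisor $E$.

The fiber over $q$ is a chain $C'\cup C\cup C''$, where $C$ is the strict
transform of the fiber of the first blow-up. Summing over the three local
components of $E$ gives
\[
E\cdot C=-1+1+1=1,\qquad E\cdot C'=E\cdot C''=-1.
\]
The divisor $E$ has degree $-1$ on all other contracted curves, and the
pull-back of a plane has positive degree on all curves which are not
contracted. Hence no irreducible curve on $Y$ has torsion homology class.

Every divisor on $Y$ is linearly equivalent to a combination of $E$ and the
pull-back of a plane, so it has degree zero on $C+C'$. An effective divisor
which avoids the point $C\cap C'$ is therefore disjoint from $C\cup C'$. Applying
this to polar divisors, we see that every meromorphic function which is
holomorphic at that point is constant on $C$. Thus $Y$ is not an
$\mathcal{M}$-manifold. Both conclusions carry over to $Y\times\PP^{n-3}$ for
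every $n\geq 3$.
\end{example}


\end{document}
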